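\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Corep}{Corep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ot}{\otimes}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Idempotents in Grothendieck rings of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

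\begin{abstract}
Extending a question of Serre, Gelaki asked whether the Grothendieck
ring of a tensor category is always free of nontrivial central
idempotents, or even of all nontrivial idempotents. We answer both
questions in the negative: over every field there is a (rigid) tensor
category with Grothendieck ring $\Z\times M_4(\Z\langle s,h\rangle)$.
On the other hand, we prove that in characteristic zero there are no
nontrivial idempotents, central or not, for any finite tensor category
and for the category of finite-dimensional modules over any Hopf
algebra.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Serre and its extension by Gelaki.

\begin{theorem}\label{known}
The Grothendieck ring $Gr(\C)$ has no central idempotents other than
$0$ and $1$ in the following cases.

1) \cite[Section 5.1]{se} $\C$ is the representation category of a
group, or of a Lie algebra in characteristic zero.

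2) \cite{g} $\C$ is a tensor category with the Chevalley property, or
the representation category of an affine group scheme, of a formal
group, or (in characteristic $\ne2$) of their super analogs.
\end{theorem}

The proofs rest on the positivity available in a based ring, or on a
reduction to commutative Hopf algebras. Neither tool applies to a
general tensor category.

In this paper a {\em tensor category} over a field $k$ is a locally
finite $k$-linear abelian rigid monoidal category, with bilinear tensor
product and $\End({\bf 1})=k$, as in \cite{egno}. (If rigidity or the
condition on ${\bf 1}$ is dropped, idempotents are trivial to produce.)

\begin{definition} \cite[Definition 1.3]{g}
A tensor category $\C$ is {\em virtually indecomposable} if $0$ and $1$
are the only central idempotents of $Gr(\C)$. It is {\em strongly
virtually indecomposable} if they are the only idempotents.
\end{definition}

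\begin{question} \cite[Question 1.4]{g}\label{q}
Must a tensor category be virtually indecomposable? Must it be strongly
virtually indecomposable?
\end{question}

The strong property is known for fusion categories and, by a theorem of
Kaplansky, for vector spaces graded by a group; see
\cite[Remark 3.2]{g}. As far as we know, both parts of Question \ref{q}
have remained open, even for finite tensor categories. We prove the
following.
\begin{itemize}
\item Over every field there is a tensor category which is not
virtually indecomposable.
\item In characteristic zero, every finite tensor category is strongly
virtually indecomposable.
\item In characteristic zero, the category of finite-dimensional
modules over any Hopf algebra is strongly virtually indecomposable.
\end{itemize}
The first result settles Question \ref{q}. The last one extends the
characteristic zero case of Serre's theorem from groups and Lie
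algebras to all Hopf algebras.

\section{The main results}

\subsection{The general case.}
Let $\Z\langle s,h\rangle$ be the free ring on two generators. In
Section 3 we prove the following theorem.

\begin{theorem}\label{main}
For every field $k$ there is a tensor category $\C$ over $k$ with
$$Gr(\C)\cong \Z\times M_4(\Z\langle s,h\rangle)$$
as rings. In particular, $\C$ is not virtually indecomposable.
\end{theorem}

The idempotent arises as follows. The ring $Gr(\C)$ is spanned by $1$
and by products $p\,u\,q$, where $u\in\Z\langle s,h\rangle$ and each of
$p,q$ takes four values. Its multiplication is determined by the
$4\times4$ matrix of products $qp$, as in the sandwich matrix rings of
Rees and Munn. We arrange for this matrix to be invertible. Then the
products $p\,u\,q$ span a proper ideal which has its own unit.

The category is the heart of a $t$-structure on complexes of diagrams.
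The closest earlier construction we know is that of Flake and Gruber
\cite{fg}; see also \cite{ch,rv} on universal Hopf algebras. The
additional ingredient here is a differential on the diagrams, which
lets us impose relations in $Gr(\C)$ by means of filtrations.

\begin{remark}
Every homomorphism from $Gr(\C)$ to a commutative ring kills the matrix
factor, and this factor contains classes of simple objects (for
instance the word $a_1b_0$ of Section 3). So $\C$ has no positive
dimension function, and hence no fiber functor.
\end{remark}

\subsection{The finite case.}
In Section 4 we show that in characteristic zero no such example can be
finite.

\begin{theorem}\label{finite}
Every finite tensor category over a field of characteristic zero is
strongly virtually indecomposable.
\end{theorem}

As in Kaplansky's theorem, we attach to a nontrivial idempotent an
integer lying strictly between $0$ and $1$. Here it is the limit of
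normalized ranks along the tensor powers of a projective object.

\subsection{The Hopf algebra case.}
An algebra is {\em residually finite-dimensional} if its
finite-dimensional modules separate its elements. In Section 5 we prove
the following theorem about the category $\Corep(H)$ of
finite-dimensional comodules.

\begin{theorem}\label{hopf}
Let $H$ be a residually finite-dimensional Hopf algebra over a field of
characteristic zero. Then $Gr(\Corep(H))$ has no nontrivial
idempotents.
\end{theorem}

\begin{corollary}
Let $U$ be any Hopf algebra over a field of characteristic zero, and
let $\Rep(U)$ be its category of finite-dimensional modules. Then
$Gr(\Rep(U))$ has no nontrivial idempotents.
\end{corollary}

\begin{proof}
We have $\Rep(U)=\Corep(U^\circ)$ for the finite dual
$U^\circ\subseteq U^*$. The algebra maps $U^*\to C^*$, for
finite-dimensional subcoalgebras $C\subseteq U$, separate elements.
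\end{proof}

This applies, for instance, to quantum groups at roots of unity,
Yangians and quantum affine algebras.

\begin{remark}
We do not know whether Theorems \ref{finite} and \ref{hopf} hold in
positive characteristic, or whether residual finite-dimensionality can
be omitted. Nor do we know whether a braided tensor category can fail
to be virtually indecomposable.
\end{remark}

\section{The proof of Theorem \ref{main}}

In this section $k$ is any field.

\subsection{The ring.}
Consider ten letters $s,h$ and $a_i,b_i$ $(i\in\Z/4)$, with
$$s^*=h,\qquad h^*=s,\qquad a_i^*=a_{i+1},\qquad b_i^*=b_{i+1}.$$
Extend $*$ to words by $(x_1\cdots x_n)^*=x_n^*\cdots x_1^*$. Put
$$Q=\{a_0,a_2,b_0,b_2\},\quad P=\{a_1,a_3,b_1,b_3\},\quad
\Omega=\{qp: q\in Q,\ p\in P\}.$$
The map $*$ permutes $\Omega$, and $y^{**}\ne y$ for all $y\in\Omega$.
So all its orbits on $\Omega$ have length $4$, and we can fix signs
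$\epsilon(y)=\pm1$ with $\epsilon(y^*)=-\epsilon(y)$.

Let $c_y=1$ if $y$ is in the orbit of $a_0a_1$ or of $a_0b_1$, and let
$c_y=0$ otherwise. With $Q$ and $P$ ordered as above,
$$c=(c_{qp})=\begin{pmatrix}1&1&1&0\\1&1&0&1\\0&1&0&0\\1&0&0&0
\end{pmatrix}\in GL_4(\Z).$$

A word is {\em admissible} if it is the empty word $\varnothing$ or has
the form $puq$, where $p\in P$, $q\in Q$, and $u$ is a possibly empty
product of elements of $\{s,h\}\cup\Omega$. Admissible words are closed
under concatenation, under $*$, and under deleting a subword $xx^*$.
An admissible word is {\em normal} if it has no subword in $\Omega$.
Let $\Lambda$ be the set of normal words.

Let $R$ be the ring with $\Z$-basis $\Lambda$ whose product is
concatenation followed by the substitution
\begin{equation}\label{rel}
y=s+h+c_y\qquad(y\in\Omega).
\end{equation}

\begin{lemma}\label{ring}
We have $R\cong\Z\times M_4(\Z\langle s,h\rangle)$.
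\end{lemma}

\begin{proof}
Let $J$ be the $4\times4$ matrix of ones, and $G=c+(s+h)J$. Since
$c\,(1,1,-1,-1)^T=(1,1,1,1)^T$, we have $Jc^{-1}J=0$. Hence $G$ has
inverse $c^{-1}-(s+h)c^{-1}Jc^{-1}$.

The nonempty normal words span an ideal $I$ with $R/I=\Z$. Identify
$\sum p\,m_{pq}\,q\in I$ with the matrix $m=(m_{pq})$ over
$\Z\langle s,h\rangle$. The product of $m$ and $m'$ in $I$ is $mGm'$,
so $m\mapsto mG$ is a ring isomorphism
$I\to M_4(\Z\langle s,h\rangle)$. An ideal with a unit is a direct
factor.
\end{proof}

It remains to realize $R$ as a Grothendieck ring.

\subsection{A dg category of diagrams.}
Put $W_1=s$, $W_2=\varnothing$, $W_3=h$. For $y\in\Omega$, let the
indices $\alpha,\beta$ run over $\{1,3\}$ if $c_y=0$, and over
$\{1,2,3\}$ if $c_y=1$. Introduce {\em even vertices} of degree $0$,
$$i^y_\alpha:W_\alpha\to y,\qquad j^y_\alpha:y\to W_\alpha,$$
and {\em odd vertices} $\xi^y_{\alpha\beta}:W_\beta\to W_\alpha$ of
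degree $1$, for $\alpha<\beta$. Their duals are defined by
$$(i^y_\alpha)^*=j^{y^*}_{4-\alpha},\qquad
(j^y_\alpha)^*=i^{y^*}_{4-\alpha},\qquad
(\xi^y_{\alpha\beta})^*=\xi^{y^*}_{4-\beta,4-\alpha}.$$

A {\em diagram} is a planar string diagram without crossings, read
upwards, built from these vertices, cups
$\coev_x:\varnothing\to xx^*$, and caps $x^*x\to\varnothing$. Diagrams
are taken up to isotopy fixing the boundary. Labels are transported
along isotopies: giving a strand or a vertex a half turn, in the
direction that produces left duals, replaces its label by the dual
label. In particular, a full turn changes $y$ to $y^{**}$. The odd
vertices of a diagram are ordered, and reordering them multiplies the
diagram by the sign of the permutation. Linear combinations of diagrams
form a rigid graded monoidal category whose objects are words.

We use two consequences of the isotopy invariance of turning numbers.
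First, an $s/h$ edge between two even vertices can be straightened to
$i^{y'}_\alpha j^y_\alpha$ with $\alpha\in\{1,3\}$, uniquely up to half
turns of this whole picture. Second, an even vertex whose $s/h$ edge
ends on the top boundary can be straightened to a unique $j^y_\alpha$.

For fixed $y$, write $i$, $j$, $\xi$ for the row $(i^y_\alpha)$, the
column $(j^y_\alpha)$ and the strictly upper triangular matrix
$(\xi^y_{\alpha\beta})$. Impose the relations
\begin{equation}\label{inv}
j^y_\alpha i^y_\beta=\delta_{\alpha\beta}\,\id_{W_\alpha},\qquad
\sum_\alpha i^y_\alpha j^y_\alpha=\id_y .
\end{equation}
Define $d$ by the Leibniz rule, by $d=0$ on cups and caps, and by
\begin{equation}\label{diff}
di=\epsilon(y)\,i\xi,\qquad dj=-\epsilon(y)\,\xi j,\qquad
d\xi=-\epsilon(y)\,\xi^2 .
\end{equation}
These formulas are compatible with half turns, because
$\epsilon(y^*)=-\epsilon(y)$ and $(fg)^*=(-1)^{|f||g|}g^*f^*$. They
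give $d^2=0$, $d(ij)=0$ and $d(ji)=\epsilon(y)(ji\xi-\xi ji)$. So $d$
respects \eqref{inv}.

Call the diagrams $j^y_\alpha i^y_\beta$ {\em bigons}. Call the edge in
$i^y_1j^y_1$ {\em forbidden} if $\epsilon(y)=1$, and the edge in
$i^y_3j^y_3$ {\em forbidden} if $\epsilon(y)=-1$. Half turns exchange
these two cases. A diagram is {\em irreducible} if, up to isotopy, it
contains no bigon and no forbidden edge. A connected component is
{\em floating} if it does not meet the boundary. An irreducible diagram
without floating components is {\em reduced}.

\begin{lemma}\label{basis}
Modulo \eqref{inv}, the irreducible diagrams with a floating component
span a dg tensor ideal. The quotient is a rigid monoidal dg category
$\K$ in which the reduced diagrams, taken up to sign, form a basis.
\end{lemma}

\begin{proof}
Use \eqref{inv} as rules for eliminating bigons and forbidden edges.
The rules do not involve odd vertices, so we may impose the sign rule
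afterwards.

Mark all rotations of the vertices $i^y_1,j^y_1$ with $\epsilon(y)=1$.
Each term produced by a rule has fewer vertices, or the same number of
vertices and fewer marked ones. So rewriting terminates.

Rewritings on disjoint sets of vertices commute. Two distinct bigons
have no common vertex, nor do two distinct forbidden edges. If an $s/h$
edge joins the two vertices of a bigon with label $y$, it makes a full
turn. After straightening it, the superscripts at its ends differ by a
double dual, so it is not forbidden. Hence, up to rotation, the only
overlaps are $i_1j_1i_\beta$ and $j_\beta i_1j_1$ with $\epsilon(y)=1$.
The first rewrites to $\delta_{1\beta}i_1$, and also to
$i_\beta-\sum_{\alpha>1}i_\alpha j_\alpha i_\beta$, which again
rewrites to $\delta_{1\beta}i_1$. The second is symmetric. By the
diamond lemma \cite{ber}, irreducible normal forms are unique.

A floating component of an irreducible diagram, together with
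everything it encloses, is a nonempty irreducible diagram in a disc.
It survives composition, tensor product and rewriting, and also the
application of $d$ outside the disc. Applying $d$ inside the disc gives
diagrams with an odd vertex, which cannot rewrite to the empty diagram.
So we have a dg tensor ideal. Finally, a reduced diagram has no
nontrivial planar automorphism fixing the boundary, so the sign rule
does not kill it.
\end{proof}

Let $\T$ be the homotopy category of finite one-sided twisted complexes
of admissible words over $\K$. It is a rigid monoidal triangulated
category. By \eqref{inv} and \eqref{diff}, the row $i$ is an
isomorphism from the twisted complex
$(\bigoplus W_\alpha,\epsilon(y)\xi)$ to $y$. Therefore
\begin{equation}\label{ext}
uyv\ \text{ is an iterated extension of }\ usv,\ \ (uv)^{\oplus c_y},\
\ uhv
\end{equation}
whenever $uyv$ is admissible.

Define the weight $\ell$ of a word by giving $s,h$ weight $2$ and the
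other letters weight $1$. By \eqref{ext}, the admissible words of
weight $<n$ and the normal words of weight $<n$ generate the same
triangulated subcategory $\T_{<n}$.

\subsection{Removing cups.}
Let $w$ be an admissible word. An {\em expansion} of $w$ is obtained by
replacing some occurrences of $h$ by elements $y\in\Omega$. It maps to
$w$ by the corresponding vertices $j^y_3$. Note that $dj^y_3=0$.

A {\em cup on $w$} is an expansion together with a pair of adjacent
letters $xx^*$ in it, such that each expanded occurrence of $h$
contributes to this pair. We draw it as $\coev_x$ followed by the
vertices $j_3^y$. A diagram with top boundary $w$ {\em contains} the
cup if it can be drawn with this picture at the top.

A cup $\gamma$ is {\em special} if it joins the middle letters of a
subword $yy^*$ that comes from two adjacent occurrences of $h$. Its
{\em outer cup} $\gamma^\circ$ then joins the first and last letters of
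$yy^*$. Together they form a vanishing bigon:
\begin{equation}\label{zero}
(j^y_3\ot j^{y^*}_3)\,\coev_y=(j^y_3i^y_1\ot\id_h)\,\coev_s=0.
\end{equation}

A {\em system} on $w$ is a set $S$ of cups on $w$, together with the
outer cups of some of the special ones among them, all of which can be
drawn on a single expansion without using a letter twice. Take the
smallest such expansion and delete the letters used. This gives an
admissible word $w_S$ and a diagram $u_S:w_S\to w$ without caps. If
$S\ne\varnothing$ then $\ell(w_S)<\ell(w)$.

If $\gamma\in S$ and $S\setminus\gamma$ is a system, then
$u_S=u_{S\setminus\gamma}u_{S,\gamma}$. Here $u_{S,\gamma}$ consists of
$\gamma$ and the vertices that occur in no other element of $S$, and it
is a cocycle of degree $0$. In analogy with the Taylor resolution of a
monomial ideal, put
$$\nabla_w=\bigoplus_S w_S[\,|S|\,],\qquad
\partial=\sum\pm u_{S,\gamma},$$
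with the Koszul signs for some total order on the cups and outer cups.
Then $\partial^2=0$. Indeed, the terms cancel in pairs, except for
those removing $\gamma^\circ$ and then $\gamma$, which vanish by
\eqref{zero}. The term $S=\varnothing$ gives a morphism $w\to\nabla_w$
in $\T$, with cone in $\T_{<\ell(w)}$.

\begin{lemma}\label{taylor}
The complex
$\Hom^\bullet(\varnothing,\nabla_{w_1}\ot\cdots\ot\nabla_{w_r})$
projects quasi-isomorphically onto the quotient $E(w_1,\dots,w_r)$ of
$\Hom^\bullet_\K(\varnothing,w_1\cdots w_r)$ by the span of the reduced
diagrams that contain a cup on some $w_t$. In particular, it has no
cohomology in negative degrees.
\end{lemma}

\begin{proof}
We have a double complex, with differentials $\partial$ and $d$ and
finitely many columns. It has a basis of pairs $(S,\Gamma_0)$, where
$S$ is a union of systems on the $w_t$ and $\Gamma_0$ is a reduced
diagram from $\varnothing$ to the source of $u_S$. Let $\Gamma$ be the
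diagram obtained by stacking $u_S$ on $\Gamma_0$, without rewriting.
It has no floating component, and $(S,\Gamma)$ determines $\Gamma_0$.

Since $u_S$ has no caps, an edge of $\Gamma$ between two vertices of
$\Gamma_0$ lies in $\Gamma_0$. The $s/h$ edges of the vertices of $u_S$
end on the boundary. So $\Gamma$ has no forbidden edge, and each bigon
of $\Gamma$ contains a vertex of $u_S$. That vertex lies on a non-outer
cup $\gamma\in S$, which must be one side of the bigon. Hence $\gamma$
is special and the other side is $\gamma^\circ$.

Now fix $\Gamma$. Let $S_{\max}$ be the set of all cups and outer cups
on the $w_t$ that $\Gamma$ contains. Let $S_{\min}\subseteq S_{\max}$
consist of the special cups whose outer cup is also in $\Gamma$.
Cutting off $u_S$ leaves a reduced diagram exactly when it removes all
bigons. So the basis elements that give $\Gamma$ correspond to the sets
$S$ with $S_{\min}\subseteq S\subseteq S_{\max}$.

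In $\partial$, the removal of an element of $S_{\min}$ is either absent
or zero by \eqref{zero}. All other removals preserve $\Gamma$. So these
basis elements span a direct summand for $\partial$, which is a shift
of the augmented chain complex of the simplex on
$S_{\max}\setminus S_{\min}$. It is acyclic unless $S_{\max}=S_{\min}$.
Each element of $S_{\min}$ has its outer cup in
$S_{\max}\setminus S_{\min}$, so equality means $S_{\max}=\varnothing$.
Thus the $\partial$-cohomology is $E(w_1,\dots,w_r)$, concentrated in
the column $S=\varnothing$. The last claim holds because all diagrams
have degree $\ge0$.
\end{proof}

\begin{lemma}\label{hzero}
Let $v,w\in\Lambda$. Then $H^0E(v,w)$ is one-dimensional and spanned by
$\coev_v$ if $w=v^*$, and is zero otherwise.
\end{lemma}

\begin{proof}
Say that an even vertex has {\em type} $\alpha$ if it is a rotation of
some $j^y_\alpha$. Let $z=\sum z_\Gamma\Gamma$ be a cocycle of degree
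$0$ in $E(v,w)$, written in the basis of reduced diagrams containing no
cup on $v$ or $w$. These $\Gamma$ have no odd vertices.

Suppose that $\Gamma$ has a vertex $j^y_1$. Replace it by
$\xi^y_{13}j^y_3$. This creates no bigon, forbidden edge, floating
component, or cup on $v$ or $w$, so we get a basis element $\Gamma'$.
Rewriting does not change odd vertices, so all terms of $dz$ with a
vertex $\xi_{13}$ come from such replacements. The odd vertex of
$\Gamma'$ has at most two neighbors. The second one gives another way
of obtaining $\Gamma'$ only if $\Gamma'$ contains
$i^y_1\xi^y_{13}j^y_3$. In that case $\Gamma$ contains $i^y_1j^y_1$,
and the other candidate contains $i^y_3j^y_3$. One of these two edges
is forbidden, so the other candidate is not reduced. Thus the
coefficient of $\Gamma'$ in $dz$ is $\pm z_\Gamma$, and $z_\Gamma=0$.

So $z$ involves no vertices of type $1$. The terms of $dz$ are now
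obtained by replacing a vertex $j^y_2$ by $\xi^y_{23}j^y_3$. They are
again basis elements, and they are distinct, since the odd vertex marks
the place of the replacement. Hence $z$ involves only vertices of type
$3$.

Let $z_\Gamma\ne0$. An $s/h$ edge between two even vertices joins types
$1$ and $3$. So every vertex of $\Gamma$ is attached to a letter $h$ on
the boundary. Therefore $\Gamma$ comes from a crossingless matching of
$\tilde v\tilde w$, for some expansions $\tilde v$, $\tilde w$. No arc
has both ends in $\tilde v$, since an innermost such arc would be a cup
on $v$. The same holds for $\tilde w$. So $\tilde w=\tilde v^*$ and the
matching is $\coev_{\tilde v}$.

As $v$ and $w$ are normal, the subwords of $\tilde v$ and of $\tilde w$
lying in $\Omega$ are exactly the expanded letters. So an expanded
letter on one side is matched with one on the other side, and they form
a bigon. Hence nothing is expanded, $w=v^*$ and $\Gamma=\coev_v$.
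Conversely, $\coev_v$ is a basis element and a cocycle.
\end{proof}

\subsection{A criterion for $t$-structures.}
We use the following standard fact on simple-minded collections
(see \cite[1.3.13, 1.3.14]{bbd} and \cite{ky}). Suppose that objects
$L_w$ generate a $k$-linear triangulated category, that
$\Hom(L_v,L_w[m])=0$ for $m<0$, and that
$\dim\Hom(L_v,L_w)=\delta_{vw}$. Then their extension closure is the
heart of a bounded $t$-structure. Its objects have finite length, and
its simple objects are the $L_w$.

The next lemma is a variant of Bezrukavnikov's construction from
quasi-exceptional sets \cite{bez}. It assumes nothing in positive
degrees.

\begin{lemma}\label{tstr}
Let $\T$ be a $k$-linear triangulated category generated by objects
$\Delta_w$, $w\in\Lambda$, and let $\ell:\Lambda\to\Z_{\ge0}$. Let
$\T_{<n}$ be generated by the $\Delta_w$ with $\ell(w)<n$. Suppose
given nonzero morphisms $\phi_w:\Delta_w\to\nabla_w$ with cones
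$K_w\in\T_{<\ell(w)}$, such that
$$\Hom(\Delta_v,\nabla_w[m])=0\quad(m<0),\qquad
\dim\Hom(\Delta_v,\nabla_w)=\delta_{vw}.$$
Let $\T^{\le0}$ and $\T^{\ge0}$ be the extension closures of the
objects $\Delta_w[m]$ and $\nabla_w[-m]$, $m\ge0$, respectively. Then
they form a bounded $t$-structure. Its heart has finite length, with
simple objects $L_w$ satisfying $\End(L_w)=k$. The classes $[\Delta_w]$
form a basis of its Grothendieck group.
\end{lemma}

\begin{proof}
By hypothesis, $\Hom(\T^{\le0},\T^{\ge0}[-1])=0$. We construct the
$L_w$ and prove the lemma for $\T_{<n}$ by induction on $n$. Let
$\ell(w)=n$, and truncate $K_w$ in $\T_{<n}$. The octahedral axiom
factors $\phi_w$ through an object $L_w$ with triangles
$$\Delta_w\to L_w\to\tau_{<0}K_w,\qquad
L_w\to\nabla_w\to\tau_{\ge0}K_w.$$
So $L_w\in\T^{\le0}\cap\T^{\ge0}$. For $v,w$ of weight $\le n$ this
gives $\Hom(L_v,L_w[m])=0$ when $m<0$. Also $\Hom(\tau_{<0}K_v,L_w)$
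and $\Hom(\Delta_v,(\tau_{\ge0}K_w)[-1])$ vanish, so the map
$$\Hom(L_v,L_w)\to\Hom(\Delta_v,\nabla_w)$$
is injective. It sends $\id_{L_w}$ to $\phi_w\ne0$. Hence the fact
above applies to $\T_{<n+1}$.

The first triangle shows that the $L_w[m]$ and the $\Delta_w[m]$,
$m\ge0$, have the same extension closure. The second shows the same for
the $L_w[-m]$ and the $\nabla_w[-m]$. Finally, $[\Delta_w]-[L_w]$ is a
combination of classes $[L_v]$ of smaller weight.
\end{proof}

\subsection{The proof of Theorem \ref{main}.}
For $w\in\Lambda$ define $\Delta_w\in\T$ by
$\Delta_w^*=\nabla_{w^*}$. We get morphisms
$\Delta_w\to w\to\nabla_w$ with cones in $\T_{<\ell(w)}$. Let $\phi_w$
be their composite. By induction on $n$, the $\Delta_w$ with
$\ell(w)<n$ generate $\T_{<n}$. Rigidity and Lemma \ref{taylor} give
$$\Hom(\Delta_v,\nabla_w[m])=H^mE(w,v^*),$$
and $\phi_w$ corresponds to $\coev_w$. By Lemma \ref{hzero}, the
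hypotheses of Lemma \ref{tstr} hold. Let $\C$ be the heart. It is
locally finite, since its objects have finite length and
$\End(L_w)=k$. The unit object $\varnothing=L_\varnothing$ is simple.

For $m<0$, Lemma \ref{taylor} also gives
\begin{align*}
\Hom(\Delta_u\ot\Delta_v,\nabla_w[m])&=H^mE(w,v^*,u^*)=0,\\
\Hom(\Delta_w,\nabla_u\ot\nabla_v[m])&=H^mE(u,v,w^*)=0.
\end{align*}
So $\Delta_u\ot\Delta_v\in\T^{\le0}$ and
$\nabla_u\ot\nabla_v\in\T^{\ge0}$. Hence $\T^{\le0}$, $\T^{\ge0}$ and
$\C$ are closed under $\ot$.

The anti-equivalence $X\mapsto X^*$ maps $\T^{\le0}$ onto $\T^{\ge0}$.
Passing to orthogonals, it also maps $\T^{\ge0}$ onto $\T^{\le0}$. So
it and its inverse preserve $\C$. Thus $\C$ is a tensor category.

The classes of the normal words are unitriangular in the $[\Delta_w]$,
so they form a basis of $Gr(\C)=K_0(\T)$. By \eqref{ext} they multiply
according to \eqref{rel}. So $Gr(\C)\cong R$, and Lemma \ref{ring}
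completes the proof. \qed

\section{The proof of Theorem \ref{finite}}

From now on $k$ has characteristic zero. Extension of scalars to
$\overline{k}$ is injective on Grothendieck rings
\cite[Lemma 2.1]{g}, and it preserves the hypotheses of Theorems
\ref{finite} and \ref{hopf}. So we assume that $k$ is algebraically
closed.

\subsection{Power sums.}
By the {\em mean} of a sequence $(x_n)$ we understand
$\lim_{N\to\infty}\frac1N\sum_{n=1}^Nx_n$, if the limit exists.

\begin{lemma}\label{power}
Let $r_n$ be integers with $r_n=\Tr(\theta^n)-\Tr(\eta^n)$ for all
$n\ge1$, where $\theta,\eta$ are square matrices over $k$. If $d>0$ and
$r_n/d^n$ is bounded, then the mean of $r_n/d^n$ exists and is an
integer.
\end{lemma}

\begin{proof}
Embed the field generated by the matrix entries into $\mathbb{C}$. Then
$r_n=\sum_\lambda m_\lambda\lambda^n$, a finite sum over
$\lambda\in\mathbb{C}^\times$ with $m_\lambda\in\Z$. The series
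$\sum r_nt^n=\sum m_\lambda\lambda t/(1-\lambda t)$ converges for
$|t|<1/d$. So $|\lambda|\le d$ whenever $m_\lambda\ne0$, and the mean
is $m_d$.
\end{proof}

\subsection{Twisted traces.}
Let $\C$ be a finite tensor category, which we may take to be strict.
Let $L_1={\bf 1},\dots,L_r$ be its simple objects, and $P_1,\dots,P_r$
their projective covers. The projective objects form a tensor ideal
$\mathcal P$.

For a $k$-linear endofunctor $F$ of $\mathcal P$, let $T(F)$ be the
quotient of $\bigoplus_{P\in\mathcal P}\Hom(P,FP)$ by the relations
$$[gu]=[F(u)g]\qquad(u:P\to P',\ \ g:P'\to FP).$$
This is the twisted zeroth Hochschild homology; cf.\ \cite{ss}. Suppose
that $F=\omega(-)\ot_k\Pi$, where $\Pi\in\mathcal P$ and $\omega$ is a
$k$-linear functor to finite-dimensional vector spaces. Then the Yoneda
lemma gives
\begin{equation}\label{yoneda}
T(F)\cong\omega(\Pi),\qquad [z\ot\lambda]\mapsto\omega(\lambda)z,
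\end{equation}
where $z\in\omega(P)$ and $\lambda:P\to\Pi$.

For $Y\in\C$ put $T(Y)=T(-\ot Y)$. This is an additive functor of $Y$,
and it preserves epimorphisms.

\begin{lemma}\label{action}
The rule $[X]\cdot[g]=[\id_X\ot g]$ makes $T(Y)$ a $Gr(\C)$-module,
naturally in $Y$. The module $T(P_1)$ is faithful.
\end{lemma}

\begin{proof}
An exact sequence $0\to X'\to X\to X''\to0$ splits after tensoring with
$P\in\mathcal P$. With respect to a splitting, $\id_X\ot g$ is block
triangular, with diagonal blocks $\id_{X'}\ot g$ and $\id_{X''}\ot g$.
Its class is the sum of their classes. This proves the first claim.

Consider the functional on $T({\bf 1})$ that sends $g\in\End(P)$ to its
trace on $\Hom(P,{\bf 1})$. Its value on $[X]\cdot[\id_{P_i}]$ is
$\dim\Hom(X\ot P_i,{\bf 1})=[{}^*X:L_i]$. Since $k$ has characteristic
zero, $T({\bf 1})$ is faithful. It is a quotient of $T(P_1)$.
\end{proof}

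Part 2) of the next lemma is in the spirit of the secondary trace
formula \cite{bn,cp}. We prove it directly.

\begin{lemma}\label{transfer}
Let $Y$ be projective.

1) $\dim T(Y)=\sum_l[L_l\ot Y:L_l]$.

2) For each $X\in\C$ there is a square matrix $\theta$ over $k$ such
that $[X]$ has trace $\Tr(\theta^n)$ on $T(Y^{\ot n})$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Identify $\C$ with the right modules over a finite-dimensional algebra
$A$. The exact functor $F=-\ot Y$ is $-\ot_AM$ for a bimodule $M$ which
is flat on the left. Every simple bimodule has the form
$\Hom_k(L_i,L_j)$, and
$$\Ext^1_{A\text{-}A}(M,\Hom_k(L_i,L_j))=\Ext^1(L_i\ot Y,L_j)=0.$$
So $M$ is a projective bimodule. That is, $F$ is a direct sum of
functors $\Hom(P_i,-)\ot_kP_j$.

1) For such a summand $F'$, both $\dim T(F')$ and $\sum_l[F'L_l:L_l]$
equal $\dim\Hom(P_i,P_j)$, by \eqref{yoneda}.

2) Write $X$ also for the functor $X\ot-$. Any natural transformation
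$\sigma:XF\to FX$ can be iterated to $\sigma^{(n)}:XF^n\to F^nX$, and
gives an operator $[g]\mapsto[\sigma^{(n)}X(g)]$ on $T(F^n)$. The
action of $[X]$ is the case $\sigma=\id$. If we add a direct summand to
$F$ and extend $\sigma$ by zero, this operator is extended by zero. So
it suffices to treat $F=\omega(-)\ot_k\Pi$ with an arbitrary $\sigma$.

Choose bases $(w_a)$ of $W=\omega(\Pi)$ and $(z_m)$ of
$Z=\omega(X\Pi)$. The morphism $\sigma_\Pi:W\ot X\Pi\to Z\ot\Pi$ is a
matrix of morphisms $\lambda_{ma}:X\Pi\to\Pi$. Put
$R_{ma}=\omega(\lambda_{ma}):Z\to W$.

We have $F^nP=\omega(P)\ot W^{\ot(n-1)}\ot\Pi$, so $T(F^n)=W^{\ot n}$
by \eqref{yoneda}. The vector $w_{a_1}\ot\cdots\ot w_{a_n}$ is the
class of $g=w_{a_1}\ot\cdots\ot w_{a_n}\ot\id_\Pi$. Applying
$\sigma_\Pi$ once and then $\omega(\sigma_\Pi)$ a further $n-1$ times,
from right to left, we get
$$\sigma^{(n)}X(g)=\sum_{m_1,\dots,m_n}z_{m_1}\ot R_{m_1a_1}z_{m_2}\ot
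\cdots\ot R_{m_{n-1}a_{n-1}}z_{m_n}\ot\lambda_{m_na_n}.$$
By \eqref{yoneda}, its class is
$$\sum_{m_1,\dots,m_n}R_{m_na_n}z_{m_1}\ot R_{m_1a_1}z_{m_2}\ot\cdots
\ot R_{m_{n-1}a_{n-1}}z_{m_n}.$$
So the trace is $\Tr(\theta^n)$, where $\theta_{(m,a),(m',a')}$ is the
coefficient of $w_{a'}$ in $R_{ma}z_{m'}$.
\end{proof}

\subsection{The proof of Theorem \ref{finite}.}
Let $Y=\bigoplus P_i$ and $d=\FPdim(Y)$. The multiplicity of $P_j$ as a
summand of $P_i\ot Y$ is $\dim\Hom(Y,{}^*P_i\ot L_j)>0$. Likewise
$[L_i\ot Y:L_j]=\dim\Hom(L_i^*\ot P_j,Y)>0$. Both of these positive
matrices have Perron eigenvalue $d$, since Frobenius--Perron dimensions
give positive eigenvectors.

By Perron's theorem, the multiplicity of $P_i$ in $Y^{\ot n}$, divided
by $d^n$, tends to some $\mu_i>0$. So for an idempotent $f\in Gr(\C)$
the limit
$$\tau(f)=\lim_{n\to\infty}d^{-n}\rk\bigl(f\,|\,T(Y^{\ot n})\bigr)
=\sum_i\mu_i\rk\bigl(f\,|\,T(P_i)\bigr)$$
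exists. By Lemma \ref{action} it is positive if $f\ne0$. By Lemma
\ref{transfer}(1) and Perron's theorem, $\tau(1)=1$.

The rank of an idempotent operator is its trace, and $f=[X]-[X']$ for
some objects $X,X'$. So Lemmas \ref{transfer}(2) and \ref{power} give
$\tau(f)\in\Z$. If $f\ne0,1$, then $\tau(f)$ and $\tau(1-f)$ are
positive integers with sum $1$, which is impossible. \qed

\section{The proof of Theorem \ref{hopf}}

Let $f=[X]-[X']$ be an idempotent in $Gr(\Corep(H))$. The character map
$ch:Gr(\Corep(H))\to H$ is an injective ring homomorphism
\cite[Proposition 4.2]{g}. Put $e=ch(f)$. It suffices to prove that $e$
acts by a scalar on every nonzero finite-dimensional $H$-module $M$.
Indeed, passing to $M\oplus k$ shows that the scalar is
$\varepsilon(e)\in\{0,1\}$. Then $e=\varepsilon(e)1$, since $H$ is
residually finite-dimensional.

\subsection{The mean rank is $0$ or $1$.}
Let $d=\dim M$, let $\rho_n$ be the action of $H$ on $M^{\ot n}$, and
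let $\chi\in H^*$ be the character of $M$. The algebra $H^*$ acts on
comodules, and $\rho_n$ has character $\chi^n$. So
$$\rk\rho_n(e)=\chi^n(e)=\Tr(\chi^n|X)-\Tr(\chi^n|X').$$
By Lemma \ref{power}, the mean of $d^{-n}\rk\rho_n(e)$ is $0$ or $1$.
After replacing $f$ by $1-f$ if necessary, it is $0$. We will show that
then $\rho_1(e)=0$.

\subsection{Elements of mean rank $0$ act by zero.}
The argument is a quantitative relative of Burnside's theorem for Hopf
algebras \cite{pq}. Let $C\subseteq H$ be a finite-dimensional
subcoalgebra containing $e$. Let $J\subseteq C$ be the subspace of all
$x$ for which $d^{-n}\rk\rho_n(x)$ has mean $0$. Thus $e\in J$.

The algebra $C^*$ acts on $C$ by
$x\leftharpoonup\varphi=\sum\varphi(x_1)x_2$. Let
$\varphi_{ab}\in C^*$ be the restrictions of the matrix coefficients of
$M$, and let $B\subseteq C^*$ be the unital subalgebra they generate.
The operator $\rho_n(x\leftharpoonup\varphi_{ab})$ is a block of
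$\rho_{n+1}(x)$. Hence $J$ is stable under $B$.

Let $S$ be the antipode. The matrix $(\varphi_{ab})$ is invertible in
$M_d(C^*)$, and the entries of its inverse are the matrix coefficients
of $\rho_1\circ S|_C$. They lie in $B$, because $M_d(B)$ is a
finite-dimensional subalgebra. As $S$ reverses the coproduct, the
matrix coefficients of $\rho_n\circ S|_C$ are products of these
entries, so they also lie in $B$. Therefore, for $x\in J$,
$$\sum\rho_n(Sx_1)\ot x_2\in\End(M^{\ot n})\ot J.$$

Suppose that $\rho_1(e)\ne0$. Then some
$x=e\leftharpoonup\varphi_{ab}\in J$ has
$\varepsilon(x)=\varphi_{ab}(e)\ne0$. Let $y_1,\dots,y_t$ be a basis of
$J$. For each $n$ there are operators $A_1,\dots,A_t$ on $M^{\ot n}$
with
$$\varepsilon(x)\,\id=\sum\rho_n(Sx_1)\rho_n(x_2)
=\sum_{l=1}^tA_l\,\rho_n(y_l).$$
So $1\le\sum_l d^{-n}\rk\rho_n(y_l)$ for all $n$. The right side has
mean $0$, a contradiction. \qed

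\end{document}
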